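\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{Ribbon knots with eleven crossings which are not symmetric unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
There are fifteen prime ribbon knots with at most $12$ crossings for which no symmetric union presentation has been found.
We prove that eleven of them have none, and that $3_1 \sharp 8_{10}$ has none either.
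In particular, the smallest ribbon knots which are not symmetric unions have exactly $11$ crossings.
The obstruction is an embedded sphere in the irregular $3$-fold cover of the $4$-ball branched along a symmetric ribbon disk.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A symmetric union is obtained from a mirror-symmetric diagram of a connected sum $J \sharp J^*$ by inserting twists along the axis.
The construction is due to Kinoshita and Terasaka \cite{KT57} and, in its general form, to Lamm \cite{Lam00}.
It always yields a ribbon knot.
Boileau, Kitano and Nozaki \cite{BKN} recently showed that it does not yield all of them: the ribbon Montesinos knot $K(\frac13,-\frac13,\frac13,-\frac13,\frac92)$, which has $16$ crossings, is not a symmetric union.

The candidates coming from the knot tables are much smaller.
Every ribbon knot with at most $10$ crossings is a symmetric union \cite{Lam00, Lam21a, Lam21b}.
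Seeliger's search, reported in \cite{Lam21b}, found presentations for all prime ribbon knots with $11$ or $12$ crossings except the following:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\det = 9: & 11n67,\ 11n73,\ 11n74,\ 11n97,\ 12n51,\ 12n56,\ 12n57;\\
\det = 81: & 11a103,\ 11a165,\ 11a201,\ 12n62,\ 12n66;\\
\det = 225: & 12a348,\ 12a990,\ 12a1225.
\end{array}
\end{equation}
Lamm \cite[Section~4]{Lam21b} conjectured that the knots in the first row are not symmetric unions, and with less confidence that the same holds for the second row.
He regarded the composite ribbon knots $3_1 \sharp 8_{10}$ and $3_1 \sharp 8_{11}$ as the most promising candidates.
To our knowledge, none of these knots has been proved not to be a symmetric union; see also \cite{ACP+}.

\begin{question}\label{ques:main}
Which of Lamm's candidates are symmetric unions?
What is the least crossing number of a ribbon knot which is not one?
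\end{question}

We settle all the prime candidates of determinant $9$, four of the five of determinant $81$, and $3_1 \sharp 8_{10}$.

\begin{theorem}\label{thm:table}
None of the ribbon knots
\begin{gather*}
11n67,\ 11n73,\ 11n74,\ 11n97,\ 12n51,\ 12n56,\ 12n57,\\
11a103,\ 11a201,\ 12n62,\ 12n66,\ 3_1 \sharp 8_{10}
\end{gather*}
is a symmetric union.
\end{theorem}

\begin{corollary}\label{cor:eleven}
The least crossing number of a ribbon knot which is not a symmetric union is $11$.
\end{corollary}

The proof uses a new obstruction.
A \emph{coloring} of a link, or of a surface in $B^4$, is a homomorphism from the fundamental group of its complement to the symmetric group $\mathfrak{S}_3$ which sends meridians to transpositions.
It is \emph{non-trivial} if it is onto, and \emph{constant} otherwise.
For a non-trivial coloring $c$ of a link $L$, let $M(L,c)$ be the associated irregular $3$-fold branched cover of $S^3$.
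We write $\Sigma_2(L)$ for the $2$-fold branched cover, $U$ for the unknot, and $S^3_r(\kappa)$ for the result of $r$-surgery on a knot $\kappa$.
Manifolds are smooth and oriented, and homology has integer coefficients.

\begin{theorem}\label{thm:obstruction}
Let $K$ be a symmetric union with partial knot $J$.
Every non-trivial coloring $c$ of $J$ induces a non-trivial coloring of $K$, also denoted by $c$, which extends over a slice disk.
If $M = M(K,c)$ is a rational homology sphere, then there is an integer $m \neq 0$ with the following properties.
\begin{enumerate}
\item $M$ is rationally homology cobordant to the lens space $S^3_m(U)$, and $|H_1(M)| = |m| \cdot |H_1(M(J,c))|^2$.
\item If $|H_1(M)|$ is squarefree, then $M$ is integrally homology cobordant to $S^3_m(U)$.
\item For every slice disk of $K$ over which $c$ extends, the associated $3$-fold branched cover of $B^4$ has signature $m/|m|$.
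\end{enumerate}
\end{theorem}

To apply this theorem one does not need to know the partial knot.
It also reaches the simplest ribbon knots, those of \emph{fusion number one}, which a single band move turns into the two-component unlink.

\begin{theorem}\label{thm:fusion}
For every squarefree integer $n \geq 1$ prime to $3$, there is a ribbon knot of fusion number one and determinant $9$ which is not a symmetric union, and whose irregular $3$-fold branched cover has first homology $\Z/n\Z$.
In particular, infinitely many knots of fusion number one are not symmetric unions.
\end{theorem}

\begin{remark}
The argument of \cite{BKN} rests on a $\pi_1$-surjective map $\Sigma_2(K) \to \Sigma_2(J)$ of degree zero.
If $K$ has fusion number one and determinant $9$, then such a map exists with $J = 3_1$.
Indeed, $\Sigma_2(K)$ then bounds a $4$-manifold with one $1$-handle and one $2$-handle, homotopy equivalent to a punctured $L(3,1)$.
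So that method cannot detect the knots of Theorem~\ref{thm:fusion}, or the seven knots of determinant $9$ in Theorem~\ref{thm:table}.
\end{remark}

\begin{remark}
Irregular dihedral covers branched along slice disks, and their signatures, have been used to obstruct knots from being ribbon by Cahn and Kjuchukova \cite{CK} and by Geske, Kjuchukova and Shaneson \cite{GKS}; see also \cite{KO}.
The passage from an embedded sphere to a homology cobordism with a lens space is familiar from the study of shake slice knots.
What is new here is that a symmetric union presentation produces such a sphere.
\end{remark}

This paper does not decide $11a165$, $3_1 \sharp 8_{11}$, or the three knots of determinant $225$.
Since the obstruction needs a coloring, it also leaves the following question open.

\begin{question}
Is every knot of fusion number one and determinant $1$ a symmetric union?
\end{question}

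\section{Symmetric unions}
\label{sec:symmetric}

We use the three-dimensional form of the diagrammatic definition in \cite{Lam00} and \cite[Definition~2.1]{BKN}.

\begin{definition}\label{def:symmetric}
Let $P \subset S^3$ be the fixed sphere of a reflection, and let $B$ be one of the balls it bounds.
Let $k \subset B$ be a properly embedded arc, and $k^*$ its reflection.
Choose disjoint reflection-invariant balls $B_1, \dots, B_r$, each meeting $P$ in a disk and $k \cup k^*$ in two parallel unknotted strands, one on each side of $P$.
For each $i$, replace these two strands by two strands making $n_i \in \Z$ half twists around each other.
The resulting knot $K$ is a \emph{symmetric union}.
Its \emph{partial knot} $J$ is obtained by closing up $k$ with an arc in $P$.
\end{definition}

Recall that $\det K = (\det J)^2$ \cite{Lam00}.
Hence $J$ has a non-trivial coloring whenever $3$ divides $\det K$.

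The next proposition is the key step.
The disk in it is the usual symmetric ribbon disk \cite{Lam00, Ace14}, pushed into the $4$-ball.

\begin{proposition}\label{prop:sphere}
Let $K$ be a symmetric union with partial knot $J$, let $c$ be a non-trivial coloring of $J$, and put $Y = M(J,c)$.
Then $K$ bounds a disk $\Delta \subset B^4$ with the following properties.
\begin{enumerate}
\item $c$ induces a coloring of $\Delta$ whose restriction to $K$ is non-trivial.
\item The associated $3$-fold branched cover $Z$ of $B^4$ contains a smoothly embedded $2$-sphere $S$ in its interior such that
\[
H_j(Z,S) \cong
\begin{cases}
H_j(Y) & \text{if } j = 1, 2,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I = [-1,1]$.
We identify $B^4$ with $B \times I$, so that the disk $k \times I$ has boundary $k \cup k^*$.
Put $N_i = B_i \cap B$ and $A_i = \partial B_i \cap B$.
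Thus $N_i$ is a half ball meeting $k$ in an unknotted arc, and $\partial N_i$ is the union of the disk $N_i \cap P$, which misses $k$, and the disk $A_i$, which meets $k$ twice.

\smallskip
\emph{The disk.}
The boundary of the $4$-ball $N_i \times I$ is the union of $B_i$ and $A_i \times I$.
The two arcs $(k \cap A_i) \times I$ cap off the two ends of the twist region in $B_i$.
They therefore form an unknot in $\partial(N_i \times I)$ together with the twisted strands, whatever $n_i$ is.
Let $\Delta_i \subset N_i \times I$ be a standard disk bounded by this unknot.
We obtain $\Delta$ from $k \times I$ by replacing each $(k \cap N_i) \times I$ with $\Delta_i$.

Regard $c$ as a coloring of $k$.
It gives a coloring of $\Delta$ outside the balls $N_i \times I$.
The two points of $k \cap A_i$ have the same color, and the complement of $\Delta_i$ in $N_i \times I$ has infinite cyclic fundamental group.
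So the coloring extends over all of $\Delta$.
Its restriction to $K$ takes every color which $c$ takes on $k$, which proves~(1).

\smallskip
\emph{The cover.}
Let $\widehat{B} \to B$ be the $3$-fold cover branched along $k$.
The preimage of $N_i$ has two components, an unbranched copy of $N_i$ and the $2$-fold branched cover $\widetilde{N}_i$.
The boundary of the ball $\widetilde{N}_i$ consists of an annulus $\widetilde{A}_i$ over $A_i$ and two disks over $N_i \cap P$.
Thus $\widetilde{N}_i$ is a tubular neighborhood of a properly embedded arc $a_i \subset \widehat{B}$, and \emph{the two endpoints of $a_i$ lie over the same point of $P$}.
Let $X$ be the closure of $\widehat{B} \setminus \bigcup_i \widetilde{N}_i$.
Then
\[
Z = (X \times I) \cup H_1 \cup \dots \cup H_r,
\]
where $H_i$ is the $2$-fold cover of $N_i \times I$ branched along $\Delta_i$.

Each $H_i$ is a $4$-ball, attached along the solid torus $\widetilde{A}_i \times I$.
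The rest of $\partial H_i$ is the $2$-fold branched cover of the twist region, which is also a solid torus.
Hence $\widetilde{A}_i \times I$ is unknotted in $\partial H_i$, and $H_i$ is a $2$-handle attached along a meridian of $a_i$.
The integer $n_i$ affects only its framing.
It follows that the projection $X \times I \to X$ extends to a homotopy equivalence $g \colon Z \to \widehat{B}$ with $g(H_i) \subset \widetilde{N}_i$.

\smallskip
\emph{The sphere.}
The sphere $P$ meets $k$ in two points, so the monodromy over $P$ is generated by one transposition.
Hence $\partial \widehat{B}$ consists of two spheres, one of which, say $P'$, projects \emph{homeomorphically} onto $P$.
Also, $\widehat{B}$ is obtained from $Y$ by removing two open balls.

Since $P' \to P$ is injective, each arc $a_i$ has at most one endpoint on $P'$.
Push $P'$ slightly into the interior of $\widehat{B}$.
It then meets each $\widetilde{N}_i$ in at most one meridian disk.
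So $(P' \cap X) \times \{0\}$ is a planar surface whose boundary circles are attaching circles of \emph{distinct} handles $H_i$.
Capping them off with the cores of these handles gives an embedded sphere $S \subset \Int Z$, which we smooth along its corners.

We may choose $g$ so that it maps $S$ homeomorphically onto $P'$.
Then $H_*(Z,S) \cong H_*(\widehat{B},P')$.
By excision, this is the reduced homology of $Y$ with one ball removed, which proves~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Take $\Delta$, $Z$, $S$ and $Y$ as in Proposition~\ref{prop:sphere}, so that $\partial Z = M$.
Let $m$ be the self-intersection number of $S$, and let $\nu$ be a closed tubular neighborhood of $S$.
Then $C = Z \setminus \Int \nu$ is a cobordism from $L = \partial \nu = S^3_m(U)$ to $M$.
Excision and duality give
\[
H_j(C,L) \cong H_j(Z,S), \qquad H_j(C,M) \cong H^{4-j}(C,L).
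\]
Since $H_2(Y)$ is free, $H_1(C,M) \cong H^3(C,L) = 0$.
So both maps in
\[
H_1(M) \to H_1(C) \to H_1(C,L) \cong H_1(Y)
\]
are onto.
Therefore $H_1(Y)$ is finite, say of order $h$, and $H_2(Y) = 0$.
It follows that $C$ is a rational homology cobordism, and in particular $m \neq 0$.

Now $H_2(L) = H_2(C,L) = 0$, so $H_2(C) = 0$.
The sequences of the pairs $(C,L)$ and $(C,M)$ become
\begin{gather*}
0 \to \Z/m\Z \to H_1(C) \to H_1(Y) \to 0,\\
0 \to \Ext(H_1(Y),\Z) \to H_1(M) \to H_1(C) \to 0.
\end{gather*}
Thus $|H_1(M)| = |m|h^2$, which proves~(1).
If this number is squarefree, then $h = 1$ and $H_*(C,L) = 0$, which proves~(2).

Finally, $\sigma(Z) = \sigma(\nu) = m/|m|$.
Let $\Delta'$ be another slice disk over which $c$ extends, with branched cover $Z'$.
Then $Z \cup_M (-Z')$ is a simple $3$-fold cover of $S^4$ branched along the smooth sphere $\Delta \cup \Delta'$.
The signature of a simple cover of $S^4$ branched along a smooth surface $F$ is $-\frac12 e(F)$, where $e(F)$ is the normal Euler number \cite{Vir84}.
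This vanishes for a sphere, so $\sigma(Z') = \sigma(Z)$, which proves~(3).
\end{proof}

\section{The knots $K_T$ are ribbon knots}
\label{sec:ribbon}

We denote rational tangles by their fractions.
Thus $0$ consists of two horizontal arcs, $\infty$ of two vertical arcs, and $\frac1n$ is a vertical column of $n$ half twists.
The horizontal sum of tangles is written $+$, and $R(T)$ is the tangle $T$ turned through a right angle in the plane.
The numerator closure $N(T)$ joins the two top ends and the two bottom ends of $T$.
The denominator closure $D(T)$ joins the two left ends and the two right ends.
The Montesinos link $K(t_1, \dots, t_s)$ is $N(t_1 + \dots + t_s)$.

The $2$-fold branched cover $\Sigma_2(T)$ of a tangle has torus boundary.
Filling it along two slopes $\mu_N$ and $\mu_D$ at distance one gives $\Sigma_2(N(T))$ and $\Sigma_2(D(T))$, respectively.

All our examples have the form
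\[
K_T = N(Q + T), \qquad \text{where } Q = \tfrac13 + \bigl(-\tfrac13\bigr).
\]
The band move in the next lemma is standard; compare \cite[Lemma~3.3]{BKN}.

\begin{lemma}\label{lem:ribbon}
Suppose that $N(T)$ is a knot.
Then $K_T$ is a knot with $\det K_T = 9 \det N(T)$, and one band move turns it into the split link $U \sqcup N(T)$.
In particular, $K_T$ is ribbon if $N(T)$ is.
\end{lemma}

\begin{proof}
The tangle $Q$ has no closed component and connects its ends as $0$ does, so $K_T$ is a knot.
The link $N(Q)$ is the two-component unlink, and $\det D(Q) = 9$.
Conway's formula for the determinant of a tangle sum gives the stated value.

Attach a band joining the two top ends of $Q$, just inside the boundary of its ball.
The new tangle $Q'$ is the tangle $0$ with $N(Q)$ summed into its lower arc.
So $Q'$ is the union of $0$ and a split unknot.
\end{proof}

We use two standard facts about colorings.
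\begin{enumerate}
\item[(A)] In a coloring of the tangle $\pm\frac13$, the two left ends have the same color, and so do the two right ends.
These two colors are arbitrary and determine the coloring.
If they differ, then replacing the tangle by $\infty$ does not change the irregular cover, because both tangles are covered by a ball.
This replacement is the Montesinos move \cite{Mon76}.
\item[(B)] If the two parts of a split link $L_1 \sqcup L_2$ carry different constant colors, then the irregular cover is $\Sigma_2(L_1) \sharp \Sigma_2(L_2)$.
\end{enumerate}

Let $c_0$ be the coloring of $K_T$ which is constant on $T$ and gives a different color to the two strands joining $\frac13$ to $-\frac13$.
It exists by~(A).
The preimage of the sphere around $T$ is the union of a sphere and a torus.

\begin{lemma}\label{lem:cover}
This torus splits $M(K_T,c_0)$ into $\Sigma_2(T)$ and a solid torus with meridian $\mu_D$.
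Hence
\[
M(K_T,c_0) \cong \Sigma_2(D(T)).
\]
Up to permuting the colors, $c_0$ is the only non-trivial coloring of $K_T$ if and only if $\det D(T)$ is prime to $3$.
\end{lemma}

\begin{proof}
Two Montesinos moves turn $Q$ into $\infty + \infty$.
This is the tangle $\infty$, in the color of $T$, together with a split unknot of another color.
The first claim follows from~(B).

By~(A), the colorings of $K_T$ correspond bijectively to those of $U \sqcup D(T)$.
The link $D(T)$ has only constant colorings exactly when its determinant is prime to $3$.
\end{proof}

Table~\ref{tab:knots} lists eleven tangles.
A prime on a name means that the two summands are taken in the opposite order.
The closures are computed from the identities $D(t+t') = D(t) \sharp D(t')$, $D(1+R(T)) = N(T)$ and $N(1+R(T)) = N(T + (-1))$.
Since $U$ and $6_1$ are ribbon, all eleven knots $K_T$ are ribbon by Lemma~\ref{lem:ribbon}.

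\begin{table}[h]
\renewcommand{\arraystretch}{1.35}
\[
\begin{array}{c|c|c|c|c|c|c}
\text{name} & T & N(T) & D(T) & \det D(T) & \det K_T & \text{crossings} \\ \hline
T_1 & 1 + R(\frac13 + \frac12) & U & 5_1 & 5 & 9 & \leq 11 \\
T_2,\ T_2' & \frac23 + (-\frac12) & U & 3_1 \sharp H & 6 & 9 & 11 \\
T_3 & 1 + R(\frac23 + \frac12) & U & 5_2 & 7 & 9 & \leq 11 \\
T_4,\ T_4' & \frac35 + (-\frac12) & U & 4_1 \sharp H & 10 & 9 & 12 \\
T_5 & 1 + R(\frac35 + \frac12) & U & 6_2 & 11 & 9 & \leq 12 \\ \hline
T_6 & \frac95 & 6_1 & 5_1 & 5 & 81 & 11 \\
T_7 & \frac97 & 6_1 & 5_2 & 7 & 81 & 11 \\
T_8,\ T_8' & \frac25 + \frac12 & 6_1 & 4_1 \sharp H & 10 & 81 & 12
\end{array}
\]
\caption{The tangles $T$. Here $H$ is the Hopf link, closures are named up to mirror image, and the last column refers to $K_T$.}
\label{tab:knots}
\end{table}

\begin{lemma}\label{lem:distinct}
The eleven knots $K_T$ of Table~\ref{tab:knots} are prime and pairwise distinct up to mirror image.
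Their crossing numbers are as stated there.
\end{lemma}

\begin{proof}
For $T_1$, $T_3$ and $T_5$, the manifold $\Sigma_2(K_T)$ is the union of two Seifert manifolds along an incompressible torus.
In the other cases $K_T$ is a Montesinos knot with three or four tangles.
So $\Sigma_2(K_T)$ is always irreducible, and $K_T$ is prime.

Since $Q + 1 = \frac13 + \frac23$, the knot $K_{1+R(T)}$ has a diagram with six more crossings than $T$.
This gives the three upper bounds.
We also have $K_{T_6} = K(\frac13,\frac23,\frac45)$ and $K_{T_7} = K(\frac13,\frac23,\frac27)$.
These two diagrams, and the evident diagrams in the remaining rows, are reduced Montesinos diagrams.
They therefore realize the crossing number \cite{LT88}.

Knots in different rows are distinguished by $\det K_T$ together with Lemma~\ref{lem:cover}.
That lemma singles out the second row, and in every other row it identifies $\det D(T)$ with the order of the first homology of the unique irregular cover.

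Within a row we use the classification of Montesinos knots \cite[Chapter~12]{BZH14}.
Such a knot determines the sum of its fractions, and their cyclic sequence modulo $1$ up to reversal.
Here the two sequences are $(\frac13,\frac23,t,\frac12)$ and $(\frac13,\frac23,\frac12,t)$ for some $t$, and the entry $\frac12$ has different neighbors in them.
The two sums are equal and non-zero, so neither knot is the mirror image of the other.
\end{proof}

\section{Proof of Theorem~\ref{thm:table}}
\label{sec:proof}

If $K_T$ is a symmetric union, then Theorem~\ref{thm:obstruction} applies to at least one of its colorings, but we are not told which.
We therefore separate the knots with a single coloring from those with several.
The following two propositions are proved in Sections~\ref{sec:single} and~\ref{sec:several}.

\begin{proposition}\label{prop:single}
None of the nine knots $K_T$ of Table~\ref{tab:knots} with $\det D(T)$ prime to $3$ is a symmetric union.
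\end{proposition}

\begin{proposition}\label{prop:several}
The knots $K_{T_2}$ and $K_{T_2'}$ are not symmetric unions.
Neither is the connected sum of $K_{3/\alpha}$ with either trefoil, for any squarefree $\alpha \geq 2$ prime to $3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Since $K_{3/2} = K(\frac13,\frac23,\frac12)$ is the knot $8_{10}$, Proposition~\ref{prop:several} covers $3_1 \sharp 8_{10}$.

By the two propositions and Lemma~\ref{lem:distinct}, Table~\ref{tab:knots} gives eleven distinct prime ribbon knots with at most $12$ crossings which are not symmetric unions.
They must all appear in the list \eqref{eq:list}.
Seven of them have determinant $9$, so they make up its first row.
The knots $K_{T_8}$ and $K_{T_8'}$ have determinant $81$ and $12$ crossings, so they are $12n62$ and $12n66$.

The knots $K_{T_6}$ and $K_{T_7}$ are two of $11a103$, $11a165$ and $11a201$.
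We identify them by the Conway polynomial $\nabla$.
The tangles $\frac95$ and $\frac97$ connect their ends diagonally, so we may orient both strands of $Q$ from left to right.
In the Conway skein module, $Q$ is then a linear combination of the tangles $0$ and $1$.
The coefficient of $1$ is $\nabla(N(Q)) = 0$.
The coefficient of $0$ is therefore $\nabla(N(Q+1)) = \nabla(6_1)$.
Hence both knots have Conway polynomial $\nabla(6_1)^2$, of degree $4$.
The Conway polynomial of $11a165$ has degree $6$ \cite{KnotInfo}, so the two knots are $11a103$ and $11a201$.
\end{proof}

Corollary~\ref{cor:eleven} follows, since all ribbon knots with at most $10$ crossings are symmetric unions.

\section{The case of a single coloring: proof of Proposition~\ref{prop:single}}
\label{sec:single}

We first determine the sign of the integer $m$ in Theorem~\ref{thm:obstruction}.
Let $X_T$ be the $2$-handle cobordism from $\Sigma_2(N(T))$ to $\Sigma_2(D(T))$ which changes the filling slope of $\Sigma_2(T)$ from $\mu_N$ to $\mu_D$.

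\begin{lemma}\label{lem:trace}
If $N(T)$ is a slice knot, then $c_0$ extends over a slice disk for $K_T$ whose branched cover is the union of $X_T$ and a rational homology ball.
\end{lemma}

\begin{proof}
The band of Lemma~\ref{lem:ribbon} joins two arcs of the same color, so $c_0$ extends over it.
On $U \sqcup N(T)$, the resulting coloring is constant on each component.
The two colors differ, because the coloring is non-trivial.
Cap off $U$ and $N(T)$ by a trivial disk and a slice disk $\Delta_T$ lying in disjoint balls.
The coloring extends over these disks.
As in~(B), their branched cover is the $2$-fold cover of $B^4$ branched along $\Delta_T$, which is a rational homology ball.

It remains to identify the cover of the band cobordism.
Seen from $M(K_T,c_0)$, it is given by one $2$-handle, attached along the circle which doubly covers the core of the band.
That core is parallel to an arc joining the two top ends of $Q$ in the boundary of its ball.
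So the attaching circle is parallel to $\mu_N$.

By Lemma~\ref{lem:cover}, the complement of $\Sigma_2(T)$ in $M(K_T,c_0)$ is a solid torus with meridian $\mu_D$.
Since $\mu_N$ is a longitude of it, the attaching circle is isotopic to its core.
After the band move, $Q$ has become $0$ together with a split unknot of another color.
By~(B), the complement of $\Sigma_2(T)$ is then a solid torus with meridian $\mu_N$.
Thus the cobordism is $X_T$.
\end{proof}

\begin{corollary}\label{cor:cobordism}
Suppose that $N(T)$ is a slice knot, and that $n = \det D(T)$ is squarefree and prime to $3$.
If $K_T$ is a symmetric union, then $\Sigma_2(D(T))$ is integrally homology cobordant to $S^3_m(U)$, where $m = \sigma(X_T)\, n$.
\end{corollary}

\begin{proof}
Since $9$ divides $\det K_T$, the partial knot has a non-trivial coloring.
By Lemma~\ref{lem:cover}, it induces $c_0$ up to a permutation of the colors, and $M(K_T,c_0) \cong \Sigma_2(D(T))$.
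Apply parts (2) and (3) of Theorem~\ref{thm:obstruction}, using the disk of Lemma~\ref{lem:trace}.
\end{proof}

We rule out such cobordisms with a theorem of Greene \cite[Theorem~1.1]{Gre13}.
It states that two connected reduced alternating diagrams are related by mutations if the groups $\widehat{HF}$ of their $2$-fold branched covers are isomorphic as absolutely graded, relatively $\mathrm{spin}^c$-graded groups.

\begin{lemma}\label{lem:greene}
Let $L$ be a non-split alternating link, and let $|m| \geq 2$.
If $\Sigma_2(L)$ is integrally homology cobordant to $S^3_m(U)$, then $L$ is a $(2,\pm m)$-torus link, and $\Sigma_2(L) \cong S^3_m(U)$ as oriented manifolds.
\end{lemma}

\begin{proof}
We have $S^3_m(U) = \Sigma_2(L')$ for one of the two $(2,\pm m)$-torus links $L'$.
Both covers are L-spaces \cite{OS05}, so their groups $\widehat{HF}$ are determined by their correction terms.
An integral homology cobordism identifies the two torsors of $\mathrm{spin}^c$ structures and preserves the correction terms \cite{OS03}.
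By Greene's theorem, a diagram of $L$ is obtained from the standard diagram of $L'$ by mutations.
Mutations do not change that diagram, so $L = L'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Suppose that one of the nine knots $K_T$ is a symmetric union.
In each case $D(T)$ is non-split and alternating, with squarefree determinant.
By Corollary~\ref{cor:cobordism} and Lemma~\ref{lem:greene}, $D(T)$ is a $(2,\pm m)$-torus link.
According to Table~\ref{tab:knots}, this leaves only $T_1$ and $T_6$.
For these two tangles we would have
\begin{equation}\label{eq:sign}
\Sigma_2(D(T)) \cong S^3_{5\sigma(X_T)}(U) \quad \text{as oriented manifolds.}
\end{equation}
This statement is unaffected by reversing the orientation of $X_T$.
As $S^3_5(U)$ and $S^3_{-5}(U)$ are not orientation-preservingly homeomorphic, it suffices to show that the sign in \eqref{eq:sign} is wrong.

Let $T = T_1$.
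The manifold $\Sigma_2(T)$ is Seifert fibered over a disk with cone points of orders $2$ and $3$, and its filling along $\mu_N$ is $S^3$.
So it is the exterior of a trefoil, and $\mu_D$ is the slope $\pm 5$.
Reversing the orientation if necessary, we may assume that the trefoil is right-handed.
The filling along $\mu_D$ is a lens space, so by Moser \cite{Mos71} the slope is $+5$ and the filling is $S^3_{5/4}(U) \cong S^3_{-5}(U)$.
But $X_T$ is the trace of this $+5$-surgery, so $\sigma(X_T) = 1$.
This contradicts \eqref{eq:sign}.

Let $T = T_6$.
Now $\Sigma_2(T)$ is a solid torus, which we identify with the exterior of $U$.
Then $\mu_D = 5/a$ and $\mu_N = 9/b$ for integers $a$ and $b$ with $|5b - 9a| = 1$.
This forces $a \equiv \pm 1 \pmod 5$.
After twisting along a meridian disk of the solid torus and possibly reversing the orientation, we may assume that $a = 1$, and then $b = 2$.
Thus $\Sigma_2(D(T)) = S^3_5(U)$.

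Since $\frac92 = 5 - \frac12$, the cobordism $-X_T$ from $S^3_5(U)$ to $S^3_{9/2}(U)$ is given by a $2$-handle attached along a meridian of $U$ with framing $2$.
The linking matrix $\left(\begin{smallmatrix} 5 & 1 \\ 1 & 2 \end{smallmatrix}\right)$ is positive definite, so $\sigma(X_T) = -1$.
This again contradicts \eqref{eq:sign}.
\end{proof}

The same corollary gives the infinite family.

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
Let $\kappa$ be a strongly invertible knot whose knot Floer invariant $V_0(\kappa)$ is positive, for instance a non-trivial positive torus knot.
The quotient of its exterior by the strong inversion is a tangle $T$ \cite{Mon75}.
We can parametrize the boundary of $T$ so that $\mu_N$ is the meridian of $\kappa$ and $\mu_D$ is the slope $n$.
Then $N(T) = U$, $\Sigma_2(D(T)) = S^3_n(\kappa)$ and $\sigma(X_T) = 1$.
By Lemmas~\ref{lem:ribbon} and~\ref{lem:cover}, the knot $K_T$ has fusion number one and determinant $9$, and its only irregular $3$-fold cover is $S^3_n(\kappa)$.

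If $K_T$ were a symmetric union, then $S^3_n(\kappa)$ would be integrally homology cobordant to $S^3_n(U)$ by Corollary~\ref{cor:cobordism}.
The correction terms of these two manifolds would then have the same sum.
However, \cite[Proposition~1.6]{NW15} gives
\[
d(S^3_n(\kappa),i) = d(S^3_n(U),i) - 2\max\{V_i(\kappa), V_{n-i}(\kappa)\} \qquad (0 \leq i < n),
\]
where all $V_j(\kappa) \geq 0$.
Since $V_0(\kappa) > 0$, the two sums differ.
\end{proof}

\section{The case of several colorings: proof of Proposition~\ref{prop:several}}
\label{sec:several}

We use the linking form to discard the colorings which cannot come from a partial knot.
A coloring $c$ of a link $L$ restricts to a character $\chi \colon \pi_1(\Sigma_2(L)) \to \Z/3\Z$.
Put
\[
q(L,c) = \langle \chi \cup \beta\chi, [\Sigma_2(L)] \rangle \in \Z/3\Z,
\]
where $\beta$ is the mod $3$ Bockstein.
This number is unchanged when $\chi$ is replaced by $-\chi$, and it is a bordism invariant of the pair $(\Sigma_2(L),\chi)$.
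It therefore has the following properties.
\begin{enumerate}
\item[(i)] It vanishes if $c$ is constant or extends over a slice disk.
It is unchanged by a band move between adjacent arcs of the same color.
\item[(ii)] It is additive under split unions and connected sums, and changes sign under taking mirror images.
\item[(iii)] For a non-trivially colored trefoil it is non-zero and independent of the coloring, since $\Sigma_2(3_1) = \pm L(3,1)$.
\end{enumerate}

\begin{lemma}\label{lem:isotropic}
Let $K$ be one of the knots of Proposition~\ref{prop:several}, and let $c$ be a non-trivial coloring of $K$ with $q(K,c) = 0$.
Then $M(K,c) \cong \Sigma_2(L_1 \sharp L_2)$, where $L_1$ is a trefoil and $L_2$ is a $2$-bridge link whose determinant is squarefree, prime to $3$, and at least $2$.
\end{lemma}

\begin{proof}
First let $K$ be $K_{T_2}$ or $K_{T_2'}$.
It is the numerator closure of the sum, in some order, of the tangles $t_1 = \frac13$, $t_2 = -\frac13$, $t_3 = \frac23$ and $-\frac12$.
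Since $t_3 = -\frac13 + 1$ and $\infty + 1 = \infty$, fact~(A) holds for $t_3$ as well as for $t_1$ and $t_2$.
So the two strands joining any two consecutive tangles have the same color.
The tangle $-\frac12$ is then colored constantly, because the Hopf link $D(-\frac12)$ has only constant colorings.

Identify the colors with $\Z/3\Z$.
Let $u_i$ be the color of the right ends of $t_i$ minus the color of its left ends.
Then $u_1 + u_2 + u_3 = 0$, and the $u_i$ are not all zero.
Band moves between consecutive tangles turn $K$ into the split union of $D(t_1)$, $D(t_2)$, $D(t_3)$ and $D(-\frac12)$.
Here $D(t_2) = D(t_3)$ is the mirror image of the trefoil $D(t_1)$.
By (i)--(iii),
\[
q(K,c) = \pm(u_1^2 - u_2^2 - u_3^2).
\]
This is non-zero if no $u_i$ vanishes.
So exactly one of them, say $u_j$, is zero, and $t_j$ is colored constantly.

Apply Montesinos moves to the other two tangles of denominator $3$.
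The result is a split link whose two parts carry different constant colors.
The connected sum of the two parts is $D(t_j) \sharp D(-\frac12)$.
By~(B), the lemma holds with $L_1 = D(t_j)$ and $L_2$ the Hopf link.

Now let $K$ be the connected sum of $K_{3/\alpha}$ with a trefoil.
Write $K = K_T$, where $T$ is the tangle $\frac3\alpha$ with the trefoil tied in one strand.
The coloring $c$ restricts to colorings of the two summands.
Since $\det D(\frac3\alpha) = \alpha$ is prime to $3$, Lemma~\ref{lem:cover} shows that the coloring of $K_{3/\alpha}$ is either constant or $c_0$.

In both cases band moves turn $K_{3/\alpha}$ into $D(\frac13) \sqcup D(-\frac13) \sqcup D(\frac3\alpha)$.
The contributions of the first two parts cancel and the third is colored constantly, so $q$ vanishes on $K_{3/\alpha}$.
By (ii) and (iii), $c$ is therefore constant on the trefoil summand.
Hence $c$ is the coloring $c_0$ of $K_T$.
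Lemma~\ref{lem:cover} gives the result, with $L_2 = D(\frac3\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:several}]
Suppose that one of these knots $K$ is a symmetric union.
As $3$ divides $\det K$, Theorem~\ref{thm:obstruction} provides a non-trivial coloring $c$ of $K$ which is induced from the partial knot and extends over a slice disk.
By~(i), $q(K,c) = 0$.
So $M(K,c) \cong \Sigma_2(L_1 \sharp L_2)$ as in Lemma~\ref{lem:isotropic}.

The first homology of this manifold has squarefree order at least $6$.
By Theorem~\ref{thm:obstruction}(2), the manifold is integrally homology cobordant to $S^3_m(U)$ for some $m$.
The link $L_1 \sharp L_2$ is non-split and alternating, so Lemma~\ref{lem:greene} shows that $M(K,c)$ is a lens space.
This is impossible, since $M(K,c)$ is a non-trivial connected sum.
\end{proof}

\end{document}
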